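\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,array}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\Nor}{\mathsf{N}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\TCA}{\mathsf{TCA}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\lie}[1]{\mathscr{L}_{#1}}
\newcommand{\cour}[1]{[\![#1]\!]}
\newcommand{\ab}[1]{\langle#1\rangle}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
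\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof of the classification of\\ shifted symplectic Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pym and Safronov classified $n$-shifted symplectic $L_\infty$ algebroids and their higher symmetries for $n\le 2$; for $n=2$ the answer is the 2-groupoid of twisted Courant algebroids. We give a short proof that works directly with Chevalley--Eilenberg algebras, without homotopy transfer, homological perturbation or gauge fixing. A single construction, which adjoins a contractible pair of generators for each vector field, produces strict models and, through Moser's trick, computes all their higher symmetries. The argument covers smooth, complex and algebraic manifolds alike.
\end{abstract}

\setcounter{tocdepth}{2}
{\footnotesize\tableofcontents}

\section{Introduction}

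The Chevalley--Eilenberg algebra of an $L_\infty$ algebroid $\cL$ on a manifold $X$ can be read as the functions on an NQ manifold, or as the derived functions on a formal quotient stack $[X/\cL]$. The two readings suggest different notions of symplectic form. On an NQ manifold, one asks for a two-form of degree $n$ that is strictly closed, invariant and nondegenerate. Roytenberg~\cite{Roy} and \v{S}evera~\cite{Sev} showed that for $n=0,1,2$ one obtains symplectic manifolds, Poisson manifolds and Courant algebroids. On a stack, one follows Pantev, To\"en, Vaqui\'e and Vezzosi~\cite{PTVV} and asks for closure and nondegeneracy only up to homotopy. The resulting objects form an $\infty$-groupoid $\SA_n(X)$, which Pym and Safronov determined for $n\le2$.

\begin{theorem}[Pym--Safronov \cite{PS}]
Let $X$ be a smooth manifold, a complex manifold, or a smooth variety in characteristic zero. There is a canonical equivalence between $\SA_2(X)$ and the 2-groupoid of Courant algebroids twisted by classes in $\mathrm{H}^2(X,\Omega^{\ge2}_X)$, and it takes the pullback of the symplectic form to the twisting class. More generally, for $n\le 2$ the $\infty$-groupoid $\SA_n(X)$, and its variants in which $X\to[X/\cL]$ carries an isotropic or Lagrangian structure, are those listed in Table~\ref{tab}.
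\end{theorem}

\begin{table}[h]
\caption{The classification for shifts $n\le2$}\label{tab}
\begin{center}\def\arraystretch{1.2}
\newcolumntype{M}[1]{>{\centering\arraybackslash}m{#1}}
\begin{tabular}{c|M{4.4cm}M{3cm}M{2.3cm}}
$n$ & $\SA_n(X)$ & Isotropic & Lagrangian\\ \hline
0 & Transversely symplectic regular foliations $\cL\subset\cT_X$ & $\cL=\cT_X$ & Only if $\dim X=0$\\ \hline
1 & Exact Courant algebroids with a Dirac structure $\cL$ & Dirac structures in $\cT_X\oplus\cT_X^\vee$ & Poisson structures\\ \hline
2 & Twisted Courant algebroids $\cE$, with $\cL\simeq(\cT_X^\vee\to\cE)$ & Courant algebroids & $\cE=0$
\end{tabular}
\end{center}
\end{table}

The proof in \cite{PS}, which is the only one we know of, first develops three general tools. These are a model for mapping spaces based on Getzler's gauge fixing~\cite{Get}, a homotopy transfer theorem for algebroids, and a small model for closed forms obtained by homological perturbation. It then expands objects, morphisms and homotopies into tensors and differential operators, and compares the resulting systems of equations with the Courant axioms by means of a metric connection. The one-shifted case is deduced from a second such analysis, for two-shifted Lagrangians.

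The purpose of this paper is to prove the theorem without that apparatus. We use three observations instead:
\begin{itemize}
\item An acyclic subcomplex of $\cL$ splits off as a set of contractible pairs of generators. The complement is the generalized kernel of one derivation (Lemma~\ref{lm:split}).
\item The small model for closed forms can be realized as an explicit \emph{subcomplex}, which is preserved by all maps and all higher homotopies (Lemma~\ref{lm:normal}).
\item After adjoining a contractible pair for each vector field on $X$, there is a universal homotopy of closed two-forms. Applying it produces a strict model (Proposition~\ref{prop:strict}). Integrating it to an automorphism shows that the extra homotopies of forms cancel against homotopies of maps, in all simplicial degrees at once (Lemma~\ref{lm:moser}).
\end{itemize}
What remains is Roytenberg's derived bracket calculation with one additional term, which we carry out in full. The cases $n=0,1$ follow directly from the first two observations. We therefore do not need, and do not reprove, the further results of \cite{PS} on general Lagrangians $[Y/\mathcal M]\to[X/\cL]$.

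We take the definitions from \cite{PS}, but none of its results. Several of the ideas are nevertheless due to its authors: the shape of the small complex, the enlargement of $\cL$ by two copies of $\cT_X^\vee$, and the cancellation just mentioned, which appears there as an equation between components. Lemma~\ref{lm:split} is an algebroid version of the decomposition into minimal and contractible factors of Sullivan~\cite{Sul} and Kontsevich~\cite{Kon}; see also \cite{GR}. The map $e$ in Section~\ref{sec:closed} is a restriction of the Mathai--Quillen--Kalkman isomorphism, in the form given by Mehta~\cite{Meh}. Lemma~\ref{lm:moser} is an instance of Moser's method~\cite{Mos}. The use of the Euler vector field, the Darboux lemma and the untwisted case of Proposition~\ref{prop:obj} go back to \cite{Roy}. Twisting by a four-form was introduced by Hansen and Strobl~\cite{HS}, and a different graded-geometric description of it is given in \cite{IX}.

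\section{Affine $L_\infty$ algebroids}

A manifold is \defterm{affine} if it is a smooth manifold, a Stein manifold or a smooth affine variety over the base field $\KK$. All the groupoids in the theorem are glued from affine open sets, so we fix an affine manifold $U$, with functions $R=\cO(U)$ and vector fields $\cT$. We identify vector bundles with finitely generated projective $R$-modules. In particular, bounded exact complexes of vector bundles split. Derivations are always required to factor on $R$ through $\dr\colon R\to\Omega^1(U)$. In local formulae, $q^i$ are (\'etale) coordinates and repeated indices are summed.

\subsection{Algebroids and their morphisms}

An \defterm{$L_\infty$ algebroid} $\cL$ is given by a commutative differential graded algebra (cdga) $(A,\delta)$ whose underlying graded algebra is isomorphic to $\Sym_R(\cL^\vee[-1])$. Here $\cL=\bigoplus_{k\ge0}\cL_k$ is a bundle of finite rank, with $\cL_k$ in degree $-k$. Put $I=A^{>0}$. The differential on $I/I^2=\cL^\vee[-1]$ makes $\cL$ a complex, and the \defterm{anchor} $a\colon\cL_0\to\cT$ is defined by $\delta r=a^*\dr r$ for $r\in R$. A map of such graded $R$-algebras is invertible as soon as it is invertible on $I/I^2$.

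Let $S=S_m$ be the cdga of polynomial forms on the simplex $\Delta^m$, with differential $\partial$. Tensor products with $S$ are over $\KK$. We use two standard facts \cite[\S1]{BG}: the cohomology of $S_m$ is $\KK$, and polynomial forms on the boundary of $\Delta^m$ extend to $\Delta^m$. The second says that each simplicial vector space $S^k_\bullet$ is contractible.

An $m$-simplex $f$ of $\Hom(\cL,\cL')$ is a cdga map
\[
f^*\colon A'\to S\otimes A,\qquad f^*|_R=\id,\qquad f^*I'\subset S\otimes I.
\]
Equivalently, it is an anchor-preserving $R$-multilinear $L_\infty$ morphism $\cL\to S\otimes\cL'$, as in \cite[\S2.2]{PS}. A vertex is a \defterm{quasi-isomorphism} if its linear part, the induced map of complexes $\cL\to\cL'$, is one. An edge gives a chain homotopy between linear parts, so the quasi-isomorphisms span a union of components.

\subsection{Contractible pairs}

Let $F$ be a positively graded vector bundle. We write $A\ab{F}$ for the cdga obtained from $A$ by adjoining generators $\psi$ and $\delta\psi$ for $\psi\in F$, where $\psi$ enters $R$-linearly and $\delta(r\psi)=(\delta r)\psi+r\,\delta\psi$. Locally it is free over $A$ on a frame $\psi_i$ and the elements $\delta\psi_i$, so it defines an algebroid $\cL\ab{F}$. A cdga map out of $A\ab F$ is a cdga map out of $A$ together with an $R$-linear map of degree zero out of $F$. Setting $F$ to zero gives a quasi-isomorphism
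\[
j\colon\cL\to\cL\ab F.
\]

\begin{lm}\label{lm:split}
Let $\cK\subset\cL$ be an acyclic subcomplex such that $\cL'=\cL/\cK$ consists of vector bundles. Then there are an algebroid structure on $\cL'$ and an isomorphism $\cL\cong\cL'\ab F$, for which the linear part of $j$ is a section of $\cL\to\cL'$.
\end{lm}

\begin{proof}
The complex $\cK$ is contractible, so it is a summand of $\cL$. Hence
\[
I/I^2=W\oplus F\oplus\delta F
\]
as complexes, where $W=\cL'^\vee[-1]$ and $\delta\colon F\to\delta F$ is bijective. Lift these summands to generators of $A$. Let $v$ be the $R$-linear derivation that kills $W\oplus F$ and maps $\delta F$ to $F$ by the inverse bijection.

The derivation $N=[\delta,v]$ commutes with $\delta$, and it is $R$-linear because $v$ kills $A^1$. On the associated graded algebra of the $I$-adic filtration, it counts the factors from $F\oplus\delta F$. This filtration is finite in each degree. Thus in each degree $N$ satisfies a polynomial with integer roots, and the projection onto its generalized kernel $A'$ is a polynomial in $N$. It follows that $A'$ is a sub-cdga with associated graded algebra $\Sym_RW$. Lifting $W$ to $A'$ gives $A'\cong\Sym_RW$. Finally, the natural map $A'\ab F\to A$ is bijective on $I/I^2$, and hence is an isomorphism.
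\end{proof}

\section{Forms on the quotient}

\subsection{Cartan calculus}

Let $\Omega^{l,k}$ be the module of $l$-forms of internal degree $k$ on the graded algebra $A$. All signs are governed by the total degree $l+k$. A derivation $v$ of $A$ has a contraction $\iota_v$, with $\iota_v\dr u=v(u)$, and a Lie derivative $\lie v=[\iota_v,\dr]$. These satisfy $[\lie v,\iota_w]=\iota_{[v,w]}$ and $[\lie v,\lie w]=\lie{[v,w]}$. We write $\delta$ also for $\lie\delta$, and $D=\dr+\delta$ for the total differential. With coefficients in $S$, the total differential is $D=\partial+\dr+\delta$.

We will often meet the one-forms
\[
\Lambda^k=\Omega^1(U)\otimes_RA^k\subset\Omega^{1,k}.
\]
An element $\mu=\dr q^i\,\mu_i$ of $\Lambda^k$ is the same as an $R$-linear map $\cT\to A^k$, namely $\mu(v)=v^i\mu_i$.

A form $\omega\in\Omega^{2,2}$ defines a symmetric pairing $\iota_x\iota_y\omega$ on $\cL_0$, and a map $\phi\colon\cL_1\to\cT^\vee$, $\phi(u)=\iota_u\omega$. Here sections of $\cL_k$ are extended arbitrarily to derivations of degree $-k-1$.

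\begin{lm}\label{lm:euler}
For $k>0$, the complex $(\Omega^{\bullet,k},\dr)$ is exact, and $\dr$ is injective on $\Lambda^k$. Every $\dr$-closed element of $\Omega^{2,1}$ lies in $\dr\Lambda^1$. A $\dr$-closed element of $\Omega^{2,2}$ lies in $\dr\Lambda^2$ if and only if its pairing vanishes.
\end{lm}

\begin{proof}
The Euler derivation $\xi$ satisfies $[\iota_\xi,\dr]=k$ on $\Omega^{\bullet,k}$, and $\iota_\xi$ kills $\Lambda^k$. This gives the first sentence. If a closed two-form $\omega$ lies in the ideal generated by $\Omega^1(U)$, then $\omega=\dr(\iota_\xi\omega/k)$ with $\iota_\xi\omega\in\Lambda^k$. That ideal contains $\dr\Lambda^k$ and all of $\Omega^{2,1}$, and the pairing identifies the quotient of $\Omega^{2,2}$ by it with $\Sym^2\cL_0^\vee$.
\end{proof}

\subsection{Closed forms}\label{sec:closed}

Homotopy closed two-forms are the cocycles of the complex $\Omega^{\ge2}(A)=(\bigoplus_{l\ge2}\Omega^{l,\bullet},D)$. To simplify it, consider the cdga map
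\[
e\colon(\Omega^\bullet(U),\dr)\to(\Omega^{\bullet,\bullet},D),\qquad r\mapsto r,\quad \dr r\mapsto Dr=\dr r+\delta r.
\]
For $G\in\Omega^k(U)$ with $k\ge2$, decompose by form degree:
\[
e(G)=a^*G+\tau_G+\widehat G,\qquad \tau_G\in\Lambda^{k-1},\quad\widehat G\in\Omega^{\ge2}(A).
\]
Explicitly, $\tau_G(v)=a^*\iota_vG$, and $\widehat G$ is $G$ plus terms of positive internal degree. The part of $De(G)=e(\dr G)$ of form degree at least two gives the first of the identities
\begin{equation}\label{eq:hat}
D\widehat G=\widehat{\dr G}-\dr\tau_G,\qquad\qquad\delta\,\dr\tau_G=-\dr\tau_{\dr G}.
\end{equation}
The second follows by applying $D$. This calculation takes place in the algebra generated by the elements $r$, $\delta r$, $\dr r$ and $\dr\delta r$, so it only requires that $\delta^2$ vanish on $R$. For $G\in S\otimes\Omega^{\ge2}(U)$, the identities hold with $\partial+\delta$ in place of $\delta$ and $(\partial+\dr)G$ in place of $\dr G$.

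Let $Z$ be the space of $\dr$-closed two-forms of positive internal degree. By \eqref{eq:hat},
\[
C(A)=Z\oplus\{\widehat G\mid G\in\Omega^{\ge2}(U)\}
\]
is a subcomplex of $\Omega^{\ge2}(A)$. We call its elements \defterm{normalized}.

\begin{lm}\label{lm:normal}
The inclusion $C(A)\subset\Omega^{\ge2}(A)$ is a quasi-isomorphism. Every simplex $f$ of $\Hom(\cL,\cL')$ satisfies $f^*Z'\subset S\otimes Z$ and $f^*\widehat G=\widehat G$.
\end{lm}

\begin{proof}
Filter both complexes by internal degree. The filtration is finite in each total degree, and $D$ acts as $\dr$ on the graded pieces. In internal degree zero the inclusion is the identity of $\Omega^{\ge2}(U)$. In positive internal degree it is a quasi-isomorphism by Lemma~\ref{lm:euler}. The second statement holds because $f^*$ commutes with $\dr$, sends $I'$ to $S\otimes I$, fixes $r\in R$, and sends $\delta'r$ to $\delta r$.
\end{proof}

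\subsection{Shifted symplectic structures}

Let $\mathbb T=(\cdots\to\cL_1\to\cL_0\to\cT)$ be the tangent complex along $U$, with $\cT$ in degree zero. A cocycle $\varpi\in\Omega^{\ge2}(A)$ of total degree $n+2$ gives a chain map $\mathbb T\to\mathbb T^\vee[n]$, by contracting with its two-form component and reducing modulo $I$. It is an \defterm{$n$-shifted symplectic structure} if this map is a quasi-isomorphism.

\begin{defn}[{\cite[\S4.1]{PS}}]
The simplicial category $\SA_n(U)$ has as objects the $n$-shifted symplectic algebroids $(\cL,\varpi)$. An $m$-simplex of morphisms to $(\cL',\varpi')$ is a pair $(f,\eta)$, where $f$ is an $m$-simplex of quasi-isomorphisms and
\[
\eta\in(S\otimes\Omega^{\ge2}(A))^{n+1},\qquad f^*\varpi'-\varpi=D\eta.
\]
Composition is $(f',\eta')(f,\eta)=(f'f,\eta+f^*\eta')$. For any manifold $X$, we let $\SA_n(X)$ be the homotopy limit of the $\SA_n(U)$ over the affine open sets $U\subset X$.
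\end{defn}

This is the usual model for the Grothendieck construction. Indeed, for any complex $C$, the two facts about $S$ show that $(S_\bullet\otimes C)^{n+1}$ is contractible, and that $D$ maps it onto the identity component of the simplicial vector space of cocycles $\mathrm Z^{n+2}(S_\bullet\otimes C)$. So $D$ is a model for the path fibration, and the long exact sequence gives
\begin{equation}\label{eq:pi}
\pi_i\,\mathrm Z^{n+2}(S_\bullet\otimes C)=\mathrm H^{n+2-i}(C).
\end{equation}
The mapping spaces in $\SA_n(U)$ are thus the homotopy fibres of $f\mapsto f^*\varpi'$ over $\varpi$.

An \defterm{equivalence} of simplicial categories is a functor that is a weak equivalence on mapping spaces and essentially surjective on homotopy categories. We do not assume that quasi-isomorphisms are invertible up to homotopy; for $n\le 2$ the proof will show that every morphism of $\SA_n(U)$ is.

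Let $\Nor_n(U)\subset\SA_n(U)$ be the subcategory in which $\varpi$ and $\eta$ are normalized. By \eqref{eq:hat}, its objects carry forms $\varpi=\omega+\widehat K$ with
\begin{equation}\label{eq:cocycle}
\omega\in Z\cap\Omega^{2,n},\qquad K\in\Omega^{n+2}(U),\qquad\dr K=0,\qquad\delta\omega=\dr\tau_K.
\end{equation}
For $n>0$, the form $K$ does not contribute to the map $\mathbb T\to\mathbb T^\vee[n]$.

\begin{lm}\label{lm:reduce}
The inclusion $\Nor_n(U)\subset\SA_n(U)$ is an equivalence. Moreover, for every object of the form $(\cL\ab F,\varpi)$, the morphism $(j,0)$ from $(\cL,j^*\varpi)$ is invertible up to homotopy.
\end{lm}

\begin{proof}
By Lemma~\ref{lm:normal}, every cocycle is cohomologous to a normalized one, and morphisms $(\id,\eta)$ are invertible. By the same lemma and \eqref{eq:pi}, the homotopy fibres that define the two mapping spaces are weakly equivalent.

For the second claim, let $\rho$ be the retraction of $j$ given by $A\subset A\ab F$. The rule $\psi\mapsto t\psi$ defines an edge $h$ from $j\rho$ to the identity. The cocycle $h^*\varpi-\varpi$ vanishes at $t=1$, so it equals $D\eta$ for some $\eta$ vanishing at $t=1$. Then $(h,\eta)$ joins $(j,0)(\rho,\eta|_{t=0})$ to the identity. The composite in the other order has the form $(\id,\eta')$, and so is invertible.
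\end{proof}

For $n\le2$, the space of closed two-forms of degree $n$ on $U$ itself is the $n$-groupoid $\Cl_n(U)$ associated with the complex $\Omega^2(U)\to\cdots\to\Omega^{n+2}_{\mathrm{cl}}(U)$. Pullback along the quotient map is a functor
\[
\pi^*\colon\SA_n(U)\to\Cl_n(U).
\]
It takes the parts of $\varpi$ and $\eta$ of internal degree zero, and integrates the $S^1$-component of the latter along edges.

\section{Two-shifted symplectic forms}

\subsection{Twisted Courant algebroids}

A \defterm{twisted Courant algebroid} on $U$ consists of a closed four-form $K$ and a vector bundle $\cE$, equipped with a nondegenerate symmetric pairing, a bundle map $a\colon\cE\to\cT$ and a $\KK$-bilinear bracket. We identify $\cE$ with $\cE^\vee$ using the pairing. The axioms are
\begin{align}
\cour{x,ry}&=r\cour{x,y}+(\lie{ax}r)y,\tag{C1}\label{C1}\\
\cour{x,y}+\cour{y,x}&=a^*\dr\ab{x,y},\tag{C2}\label{C2}\\
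\lie{ax}\ab{y,z}&=\ab{\cour{x,y},z}+\ab{y,\cour{x,z}},\tag{C3}\label{C3}\\
J(x,y,z)&=a^*\iota_{ax}\iota_{ay}\iota_{az}K,\tag{C4}\label{C4}
\end{align}
where $J(x,y,z)=\cour{x,\cour{y,z}}-\cour{\cour{x,y},z}-\cour{y,\cour{x,z}}$. A Courant algebroid is the case $K=0$.

These are the objects of a 2-groupoid $\TCA(U)$. A 1-morphism $(g,H)$ consists of an orthogonal isomorphism $g\colon\cE\to\cE'$ with $a'g=a$, and a three-form $H$, such that
\begin{equation}\label{eq:1mor}
K'-K=\dr H,\qquad\cour{gx,gy}'-g\cour{x,y}=a'^*\iota_{ax}\iota_{ay}H.
\end{equation}
A 2-morphism $(g,H)\Rightarrow(\tilde g,\tilde H)$ is a two-form $B$ such that
\begin{equation}\label{eq:2mor}
\tilde H=H+\dr B,\qquad\tilde gx=gx-a'^*\iota_{ax}B.
\end{equation}
The forms add under composition. Dividing the pairing by $-2$ converts these conventions into those of \cite[\S5.1]{PS}.

For a general manifold, $\TCA(X)$ is by definition the homotopy limit over affine open sets. The forms $(B,H,K)$ in the gluing data make up a \v{C}ech cocycle, whose class in $\mathrm H^2(X,\Omega^{\ge2}_X)$ is the \defterm{twisting class}. In other words, this class is induced by the forgetful functors $\TCA(U)\to\Cl_2(U)$.

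\begin{thm}\label{thm:two}
For every manifold $X$ there is a canonical equivalence $\SA_2(X)\simeq\TCA(X)$, which identifies the class of $\pi^*\varpi$ with the twisting class.
\end{thm}

Call an object of $\Nor_2(U)$ \defterm{strict} if the map $\mathbb T\to\mathbb T^\vee[2]$ is an isomorphism. Let $\Str(U)\subset\Nor_2(U)$ be the subcategory of strict objects and of those simplices $(f,\eta)$ in which $\eta$ has no component in $S\otimes Z$. We will establish equivalences
\begin{equation}\label{eq:chain}
\SA_2(U)\supset\Nor_2(U)\supset\Str(U)\longrightarrow\TCA(U).
\end{equation}

\subsection{Strict models}

Let $A\ab\cT$ be obtained by adjoining a generator $\psi_v$ of degree one for each $v\in\cT$. It carries the tautological form $\theta\in\Lambda^1$, defined by $\theta(v)=\psi_v$.

\begin{prop}\label{prop:strict}
Every object of $\Nor_2(U)$ is equivalent to a strict one.
\end{prop}

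\begin{proof}
By Lemma~\ref{lm:reduce}, we may replace $(A,\omega,K)$ by $(A\ab\cT,\omega+\delta\dr\theta,K)$. This adds a summand $\cT^\vee$ to $\cL_1$. Since
\[
\delta\dr\theta=\dr(\delta\psi_i)\,\dr q^i+\dr(\delta q^i)\,\dr\psi_i,
\]
the map $\phi$ is the identity on that summand. So we may assume that $\phi\colon\cL_1\to\cT^\vee$ is surjective.

The cone of $\mathbb T\to\mathbb T^\vee[2]$ is a bounded exact complex of vector bundles, and hence splits. Up to signs, it begins
\[
\cdots\to\cL_2\to\cL_1\xrightarrow{(\delta,\phi)}\cL_0\oplus\cT^\vee\to\cdots.
\]
Therefore the subcomplex $\cK=(\cdots\to\cL_2\to\ker\phi\to\delta(\ker\phi))$ of $\cL$ is acyclic, and $\cE=\cL_0/\delta(\ker\phi)\cong\operatorname{coker}(\delta,\phi)$ is a vector bundle. By Lemmas~\ref{lm:split} and~\ref{lm:reduce}, we may replace $\cL$ by $\cL/\cK=(\cT^\vee\to\cE)$, for which $\phi$ is the identity. Now $\mathbb T\to\mathbb T^\vee[2]$ is a quasi-isomorphism of three-term complexes that is bijective at both ends. It is then bijective in the middle as well.
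\end{proof}

We next describe the graded algebras underlying strict objects. Let $\cE$ be a bundle with a nondegenerate symmetric pairing. Put
\[
A_\cE=\wedge^\bullet\cE\otimes_R\Sym_R(\cT[-2]),
\]
and write $p_v$ for the generator of degree two attached to $v\in\cT$. Choose a finite sum $\omega_0=\sum\dr x_k\,\dr y_k$, with $x_k,y_k\in\cE$, whose pairing is the given one. Set
\[
\omega_\cE=\omega_0+\dr\lambda,\qquad\lambda=\dr q^i\,p_i\in\Lambda^2.
\]

\begin{lm}\label{lm:darboux}
Let $\omega\in\Omega^{2,2}$ be a $\dr$-closed form on $A$, and let $g\colon\cL_0\to\cE$ be a bundle map that preserves the pairings. Then the transpose of $g$ extends uniquely to a map of graded $R$-algebras $f^*\colon A_\cE\to A$ with $f^*\omega_\cE=\omega$. Its linear part on $\cL_1$ is $\phi$.
\end{lm}

\begin{proof}
An extension is a choice of $f^*\lambda\in\Lambda^2$, and the condition reads $\dr f^*\lambda=\omega-g^*\omega_0$. This has a unique solution by Lemma~\ref{lm:euler}. Contracting with $u\in\cL_1$ gives $\phi(u)=u(f^*p_i)\,\dr q^i$, which is the last claim.
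\end{proof}

In particular, every strict object has $(A,\omega)\cong(A_\cE,\omega_\cE)$ with $\cE=\cL_0$. For this form, $v\mapsto\iota_v\omega$ is an isomorphism from derivations to one-forms, because it is one modulo $I$. As usual, the rule $\iota_{\{u,-\}}\omega=-(-1)^{|u|}\dr u$ defines a Poisson bracket of degree $-2$. It satisfies
\[
\{x,y\}=\ab{x,y},\qquad\{x,r\}=0,\qquad\{p_v,r\}=\lie vr
\]
for $x,y\in\cE$ and $r\in R$. Hence, for any bundle map $a\colon\cE\to\cT$ and any $G\in\Omega^k(U)$,
\begin{equation}\label{eq:contract}
\{a^*G,y\}=-(-1)^k\,a^*\iota_{ay}G.
\end{equation}

\begin{lm}\label{lm:poisson}
The following hold in $(A_\cE,\omega)$.
\begin{enumerate}
\item A derivation of degree $k-2\ge-1$ that kills $R$ and $\cE$ has the form $V_\mu\colon p_v\mapsto\mu(v)$ with $\mu\in\Lambda^k$, and $\lie{V_\mu}\omega=\dr\mu$. It vanishes if it preserves $\omega$.
\item The derivations of degree one that preserve $\omega$ are the $\{\Theta,-\}$, for unique $\Theta\in A^3$.
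\item If $\cE$ has positive rank, an element $u$ of positive degree with $\{u,\cE\}=0$ is zero.
\end{enumerate}
\end{lm}

\begin{proof}
For (1), $\lie{V_\mu}$ kills $\omega_0$ and sends $\dr\lambda$ to $\dr\mu$, and $\dr$ is injective on $\Lambda^k$. For (2), a derivation $Y$ preserves $\omega$ exactly when $\iota_Y\omega$ is closed, and Lemma~\ref{lm:euler} applies. For (3), $u$ commutes with the functions $\ab{x,y}$, which span $R$. So $u$ does not involve the $p_v$, and it lies in $\wedge^\bullet\cE$. There $\{x,-\}$ is contraction with $x$, so $u=0$.
\end{proof}

\subsection{The classification}

The next two propositions may be checked on each connected component of $U$. Where $\cE=0$, the algebra $A_\cE$ is even and both are trivial. So in their proofs we assume that $\cE$ has positive rank.

\subsubsection{Objects}

\begin{prop}\label{prop:obj}
Let $K$ be a closed four-form. The formulae $\delta r=a^*\dr r$ and $\cour{x,y}=\{\delta x,y\}$ give a bijection between differentials $\delta$ on $A_\cE$ with $\delta\omega=\dr\tau_K$ and Courant algebroid structures on $\cE$ twisted by $K$.
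\end{prop}

\begin{proof}
First consider all derivations $Q$ of degree one with $\lie Q\omega=\dr\tau_K$, where $\tau_K$ is formed with the anchor of $Q$. By Lemma~\ref{lm:poisson}, they are the derivations
\[
Q=Q_0+V_{\tau_K},\qquad Q_0=\{\Theta,-\},\quad\Theta\in A^3.
\]
Note that $Q=Q_0$ on $R$ and $\cE$. Applying $Q_0$ to $\{x,r\}=0$ gives $\{Qx,r\}=\lie{ax}r$, so that
\begin{equation}\label{eq:symbol}
Qx\in p_{ax}+\wedge^2\cE.
\end{equation}
Axioms \eqref{C1} and \eqref{C3} hold because $\{Qx,-\}$ is a derivation of the product and of the Poisson bracket. Axiom \eqref{C2} follows by applying $Q_0$ to $\{x,y\}$.

Now $A^3=(\cE\otimes\cT)\oplus\wedge^3\cE$. The first component of $\Theta$ is the anchor, and the second adds an arbitrary totally skew tensor to the bracket. Any two brackets that satisfy \eqref{C1}--\eqref{C3} with the same anchor differ by such a tensor. So the derivations $Q$ correspond bijectively to the solutions of \eqref{C1}--\eqref{C3}.

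It remains to show that $Q^2=0$ is equivalent to \eqref{C4}. We have $Q\cour{x,y}=\{Q_0Qx,y\}+\{Qx,Qy\}$, and taking the bracket with $z$ gives $\{\{Q_0Qx,y\},z\}=-J(x,y,z)$. By \eqref{eq:symbol}, $Q^2x=Q_0Qx+a^*\iota_{ax}K$. Using \eqref{eq:contract} twice, we obtain
\[
\{\{Q^2x,y\},z\}=a^*\iota_{ax}\iota_{ay}\iota_{az}K-J(x,y,z).
\]
So $Q^2=0$ implies \eqref{C4}.

Conversely, assume \eqref{C4}. Then $Q^2\cE=0$ by Lemma~\ref{lm:poisson}(3). By \eqref{C2},
\[
\{Q^2\ab{x,y},z\}=\cour{\cour{x,y}+\cour{y,x},z}=-J(x,y,z)-J(y,x,z)=0,
\]
so $Q^2R=0$ as well. Thus \eqref{eq:hat} applies, and $\lie{Q^2}\omega=\lie Q\dr\tau_K=-\dr\tau_{\dr K}=0$. By Lemma~\ref{lm:poisson}(1), $Q^2=0$.
\end{proof}

Thus every strict object determines a twisted Courant algebroid, using only its own Poisson bracket, and every twisted Courant algebroid arises in this way.

\subsubsection{1-morphisms}

For the rest of this section, fix strict objects $M=(A,\omega,K)$ and $M'=(A',\omega',K')$, with twisted Courant algebroids $\cE$ and $\cE'$. For degree reasons, an $m$-simplex of $\Nor_2(M,M')$ has $\eta=\dr\mu+\widehat{\bH}$, for unique $\mu\in S^0\otimes\Lambda^1$ and $\bH\in(S\otimes\Omega^{\ge2}(U))^3$. By \eqref{eq:hat}, its defining equation is the pair
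\begin{equation}\label{eq:simplex}
(\partial+\dr)\bH=K'-K,\qquad f^*\omega'=\omega-\dr\tau_{\bH}+(\partial+\delta)\dr\mu.
\end{equation}
The simplices of $\Str(M,M')$ are those with $\mu=0$. In particular, its vertices are the pairs $(f,H)$ in which $f$ is a quasi-isomorphism, $\dr H=K'-K$ and $f^*\omega'=\omega-\dr\tau_H$.

\begin{prop}\label{prop:1mor}
Let $g\colon\cE\to\cE'$ denote the linear part of $f$ in degree zero. Then $(f,H)\mapsto(g,H)$ is a bijection from the vertices of $\Str(M,M')$ to the 1-morphisms $\cE\to\cE'$.
\end{prop}

\begin{proof}
The forms $\omega$ and $\omega-\dr\tau_H$ have the same pairing and the same map $\phi$. By Lemma~\ref{lm:darboux}, graded maps with $f^*\omega'=\omega-\dr\tau_H$ therefore correspond to pairing-preserving maps $g$, and their linear part is the identity on $\cT^\vee$. So a morphism of this kind is a quasi-isomorphism exactly when $g$ is invertible. We must show that, for invertible $g$, the map $f^*$ commutes with the differentials if and only if $(g,H)$ is a 1-morphism.

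Use $g$ and Lemma~\ref{lm:darboux} to identify both $(A,\omega)$ and $(A',\omega')$ with $(A_\cE,\omega_\cE)$. Then $f^*$ fixes $\wedge^\bullet\cE$ and sends $p_v$ to $p_v-a^*\iota_vH$. The derivation $Y=\delta-f^*\delta'(f^*)^{-1}$ kills $R$ exactly when $a=a'$. In that case \eqref{eq:symbol} gives $Yx=\delta x-\delta'x+a^*\iota_{ax}H$. By \eqref{eq:contract} and Lemma~\ref{lm:poisson}(3), $Y$ then kills $\cE$ exactly when the brackets satisfy \eqref{eq:1mor}.

Finally, suppose that $Y$ kills $R$ and $\cE$. By \eqref{eq:hat} and \eqref{eq:cocycle}, both terms of $Y$ send $\omega-\dr\tau_H$ to $\dr\tau_{K'}$. Also $\lie Y\dr\tau_H=0$. Hence $\lie Y\omega=0$, and $Y=0$ by Lemma~\ref{lm:poisson}(1).
\end{proof}

\subsubsection{Higher morphisms}

The key point is that the last term of \eqref{eq:simplex} can be absorbed into $f$.

\begin{lm}\label{lm:moser}
Each $\mu\in S^0\otimes\Lambda^1$ determines a permutation $f\mapsto\mu\cdot f$ of the $m$-simplices of $\Hom(\cL,\cL')$, such that
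\[
(\mu\cdot f)^*\omega'=f^*\omega'+(\partial+\delta)\dr\mu,\qquad(\mu\cdot f)^*x=f^*x+\mu(a'x)\quad(x\in\cE').
\]
These permutations are compatible with faces and degeneracies and preserve quasi-isomorphisms, and $0\cdot f=f$.
\end{lm}

\begin{proof}
A pair $(f,\mu)$ is the same as a simplex of maps $A'\ab\cT\to S\otimes A$, with $\theta\mapsto\mu$. So it suffices to treat the universal case.

Let $V$ be the derivation of $A'\ab\cT$ that sends $p_v$ to $\psi_v$ and kills $R$, $\cE'$, $\psi_v$ and $\delta\psi_v$. The derivation $Y=[\delta,V]$ has degree zero, commutes with $\delta$, and kills $R$, $\psi_v$ and $\delta\psi_v$. It maps $A'$ into the ideal generated by the new variables, so it is nilpotent in each degree. Thus $e^Y$ is a cdga automorphism that fixes $\theta$.

As in Lemma~\ref{lm:poisson}(1), we have $\lie V\omega'=\dr\theta$. We also have $\lie V\delta\omega'=\lie V\dr\tau_{K'}=0$. Hence $\lie Y\omega'=\delta\dr\theta$, and \eqref{eq:symbol} gives $Yx=\psi_{a'x}$. A second application of $Y$ kills both expressions, so
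\[
e^Y\omega'=\omega'+\delta\dr\theta,\qquad e^Yx=x+\theta(a'x).
\]
Precomposition with $e^Y$ is the required bijection $(f,\mu)\mapsto(\mu\cdot f,\mu)$. It preserves quasi-isomorphisms because, for a vertex $f$, the edge $(t\mu)\cdot f$ joins $f$ to $\mu\cdot f$.
\end{proof}

\begin{prop}\label{prop:higher}
The inclusion $\Str(M,M')\subset\Nor_2(M,M')$ is a weak equivalence. The $m$-simplices of $\Str(M,M')$ correspond bijectively to triples $(g,H,b)$, where $(g,H)$ is a 1-morphism and $b\colon\Delta^m\to\Omega^2(U)$ is a polynomial function vanishing at vertex $0$. The $i$th vertex of such a simplex is obtained from $(g,H)$ by \eqref{eq:2mor} with $B=b(i)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lm:moser} and \eqref{eq:simplex}, the map $(f,\bH,\mu)\mapsto(\mu\cdot f,\dr\mu+\widehat\bH)$ is an isomorphism
\[
\Str(M,M')\times(S^0_\bullet\otimes\Lambda^1)\cong\Nor_2(M,M').
\]
The second factor is contractible, which proves the first claim.

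By the Poincar\'e lemma on $\Delta^m$, the solutions of the first equation in \eqref{eq:simplex} are the forms $\bH=H+(\partial+\dr)b$, for a unique constant $H$ with $\dr H=K'-K$ and a unique $b$ as in the statement. For $\mu=0$, the identities \eqref{eq:hat} turn the second equation into
\[
f^*\omega'=\omega-\dr\tau_H+(\partial+\delta)\dr\tau_b.
\]
If we write $f=\tau_b\cdot f_0$, this says that $f_0^*\omega'=\omega-\dr\tau_H$.

Any such $f_0$ is constant on $\Delta^m$. Indeed, for degree reasons $f_0^*\cE'\subset S^0\otimes A^1$, and $f_0^*\lambda=\nu_0+\nu_1$ with $\nu_i\in S^i\otimes\Lambda^{2-i}$. The $S^1$-component of $f_0^*\omega'$ is $\dr\nu_1$, so $\nu_1=0$ by Lemma~\ref{lm:euler}. Thus $f_0^*$ takes values in $S^0\otimes A$. Since it commutes with the differentials, $\partial f_0^*=0$.

So $(f_0,H)$ is a vertex, and by Proposition~\ref{prop:1mor} it is the same as a 1-morphism $(g,H)$. At the $i$th vertex, $\bH$ equals $H+\dr b(i)$, and Lemma~\ref{lm:moser} gives $f^*x=f_0^*x+a^*\iota_{a'x}b(i)$ for $x\in\cE'$. The transpose of this formula is the second equation of \eqref{eq:2mor}.
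\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The two inclusions in \eqref{eq:chain} are equivalences by Lemma~\ref{lm:reduce} and Propositions~\ref{prop:strict} and~\ref{prop:higher}.

Regard $\TCA(U)$ as a simplicial category by taking nerves of its groupoids of morphisms. Define $\Str(U)\to\TCA(U)$ on objects and vertices by Propositions~\ref{prop:obj} and~\ref{prop:1mor}. To the edge $ik$ of a simplex assign the 2-morphism $b(k)-b(i)$. This is the integral of the $S^1$-component of $\bH$ along the edge, so it respects faces, degeneracies and composition. The resulting functor is surjective on objects.

An $m$-simplex of the nerve of $\TCA(\cE,\cE')$ is a triple $(g,H,b)$ as in Proposition~\ref{prop:higher}, except that $b$ is given only on the vertices of $\Delta^m$. It follows that the map on mapping spaces, which is bijective on vertices, is a trivial Kan fibration. Indeed, suppose we are given a simplex of the nerve and a lift of its boundary. On each face the lift determines $b$ up to a constant, which we fix using the prescribed values at the vertices. These polynomials agree on overlaps, so they extend to $\Delta^m$, and an extension gives the required lift.

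All the functors in \eqref{eq:chain} commute with restriction to smaller affine open sets, and with the functors to $\Cl_2(U)$. Taking the homotopy limit over $U\subset X$ completes the proof.
\end{proof}

\section{Zero- and one-shifted symplectic forms}

Suppose now that $n\le1$. The cone of $\mathbb T\to\mathbb T^\vee[n]$ is split exact and begins with $\cdots\to\cL_1\to\cL_0$. So the subcomplex $(\cdots\to\cL_1\to\delta\cL_1)$ is acyclic, and $\cL_0/\delta\cL_1$ is a vector bundle. By Lemmas~\ref{lm:split} and~\ref{lm:reduce}, $\SA_n(U)$ is equivalent to the full subcategory of $\Nor_n(U)$ on ordinary Lie algebroids, for which $A=\wedge^\bullet\cL^\vee$.

This subcategory has discrete mapping spaces. For degree reasons $f^*$ takes values in $S^0\otimes A$, so it is constant, and it is an isomorphism. For $n=0$ we have $\eta=0$. For $n=1$, $\eta$ is an element $B\in S^0\otimes\Omega^2(U)$, and the equation for $\eta$ gives $\partial B=0$.

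\begin{thm}\label{thm:zero}
$\SA_0(X)$ is equivalent to the set of regular foliations of $X$ with an invariant transverse symplectic form.
\end{thm}

\begin{proof}
By \eqref{eq:cocycle}, the symplectic structure is a closed two-form $K$ with $\iota_{ax}K=0$ for all $x\in\cL$. Nondegeneracy is the exactness of
\[
0\to\cL\to\cT\xrightarrow{K}\cT^\vee\to\cL^\vee\to0.
\]
So $K$ has constant rank and $a$ identifies $\cL$ with $\ker K$. Conversely, the kernel of a closed two-form of constant rank is involutive. Morphisms preserve $K$ and the anchor, so they are unique when they exist. This description is local, and hence globalizes.
\end{proof}

For $n=1$ we recall \v{S}evera's description of exact Courant algebroids~\cite{SevL,SW}. On an affine manifold the anchor has an isotropic splitting, which identifies such an algebroid with $\cT\oplus\cT^\vee$ with the bracket
\[
\cour{v+\alpha,w+\beta}_H=[v,w]+\lie v\beta-\iota_w\dr\alpha+\iota_v\iota_wH
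\]
for a closed three-form $H$. The isomorphisms from the model for $H$ to the model for $H'$ are the maps $e^B\colon v+\alpha\mapsto v+\alpha+\iota_vB$ with $\dr B=H'-H$. A Dirac structure is an involutive Lagrangian subbundle; it is a Lie algebroid under the restricted bracket.

\begin{thm}\label{thm:one}
$\SA_1(X)$ is equivalent to the groupoid of exact Courant algebroids on $X$ equipped with a Dirac structure.
\end{thm}

\begin{proof}
By \eqref{eq:cocycle} and Lemma~\ref{lm:euler}, a normalized cocycle is $\dr\mu+\widehat H$, where $\mu\in\Lambda^1=\Hom(\cL,\cT^\vee)$, the three-form $H$ is closed, and $\Xi=\delta\dr\mu-\dr\tau_H$ vanishes. View sections $x,y\in\cL$ as derivations of degree $-1$. Then $\iota_x\dr\mu=-\mu x$ and $\lie x\dr\mu=\dr(\mu x)$. The derivation $[\delta,x]$ acts on $R$ by $ax$, and $[[\delta,x],y]$ is the Lie algebroid bracket $[x,y]$. Commuting $\delta$ to the left, we find
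\begin{align*}
\iota_y\iota_x\Xi&=\iota_{ax}\mu y+\iota_{ay}\mu x,\\
\iota_y\lie x\Xi&=\mu[x,y]-\lie{ax}\mu y+\iota_{ay}\dr\mu x-\iota_{ax}\iota_{ay}H.
\end{align*}
(These expressions are familiar from \cite{BCWZ}.) If the first vanishes, then $\Xi=\dr\nu$ with $\nu\in\Lambda^2$ by Lemma~\ref{lm:euler}, and the second equals $\pm\nu(x,y)$. So $\Xi=0$ exactly when $(a,\mu)\colon\cL\to\cT\oplus\cT^\vee$ has isotropic image and takes $[-,-]$ to $\cour{-,-}_H$. Nondegeneracy is the exactness of
\[
0\to\cL\to\cT\oplus\cT^\vee\to\cL^\vee\to0,
\]
which says that $(a,\mu)$ embeds $\cL$ as a Lagrangian subbundle. The objects are therefore the Dirac structures for the brackets $\cour{-,-}_H$.

By \eqref{eq:hat}, a morphism $(f,B)$ satisfies $\dr B=H'-H$ and $f^*\mu'=\mu-\tau_B$, that is, $\mu'fx=\mu x+\iota_{ax}B$. This says that $f$ is the restriction of $e^B$. We obtain the equivalence on affine open sets, compatibly with restriction. Exact Courant algebroids and their Dirac structures glue, so it holds on $X$.
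\end{proof}

\section{Isotropic and Lagrangian quotients}

It remains to fill in the last two columns of Table~\ref{tab}. An \defterm{isotropic structure} on $X\to[X/\cL]$ is a trivialization of $\pi^*\varpi$. So isotropic quotients form the homotopy fibre of $\pi^*$ over zero, which may be computed on affine open sets. An isotropic structure is \defterm{Lagrangian} if the induced map $\cL\to\cT^\vee[n-1]$ is a quasi-isomorphism.

\begin{prop}
For $n=0,1,2$, isotropic and Lagrangian quotients are classified as in Table~\ref{tab}.
\end{prop}

\begin{proof}
In the models above, the functor to $\Cl_n(U)$ is a fibration. For $n=0$ it is a map of sets. For $n=1$, a two-form $B$ lifts to $e^B$. For $n=2$, a three-form $H$ lifts to the morphism $(\id,\widehat H)$ from a strict object $(\cL,\varpi)$ to the strict object $(\cL,\varpi+D\widehat H)$, and two-forms lift by Proposition~\ref{prop:higher}. The homotopy fibre is therefore the strict fibre, in which all the forms $K$, $H$ and $B$ vanish. On this fibre the trivialization is zero, so the map $\cL\to\cT^\vee[n-1]$ is a component of $\mathbb T\to\mathbb T^\vee[n]$.

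For $n=2$, the fibre is the groupoid of Courant algebroids. The map in question is the projection $(\cT^\vee\to\cE)\to\cT^\vee[1]$, which is a quasi-isomorphism exactly when $\cE=0$.

For $n=1$, the fibre is the set of Dirac structures in the standard Courant algebroid, and the map is $\pm\mu$. It is invertible exactly when $\cL$ is the graph of a bivector, and such a graph is Dirac exactly when the bivector is Poisson~\cite{Cou}.

For $n=0$, the vanishing of $K$ gives $\cL=\cT$. This is quasi-isomorphic to $\cT^\vee[-1]$ exactly when $\dim X=0$.
\end{proof}

\end{document}
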